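# Stable vector bundles on algebraic surfaces from functions with one pole

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof that a polarized surface carries unobstructed stable bundles of any rank $r\ge 2$, any determinant and every large second Chern class. We also shorten the proof that the moduli spaces studied by Li and Qin on a rational ruled surface are irreducible and unirational.

## 1. Introduction

Fix an ample divisor $L$ on an algebraic surface $X$, and write $\mathcal M_L(r;c_1,c_2)$ for the moduli space of slope-stable bundles of rank $r\geq 2$ with the indicated Chern classes. Maruyama [9] showed that this space is nonempty for arbitrarily large values of $c_2$. Li and Qin [8] reached every large $c_2$, and found bundles with $h^2(X,\mathrm{ad}(V))=0$. They use extensions of ideal sheaves, the Cayley–Bacharach property and generic points of Hilbert schemes. Hirschowitz and Laszlo [5] obtained the result independently by deforming torsion-free sheaves, with the help of Flenner's restriction theorem and the deformation theory of filtrations. Gieseker and J. Li [3] proved much finer results on the whole moduli space for large $c_2$.

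Our main purpose is to give a simpler proof of the existence theorem [8, Theorem 1.1].

**Theorem 1.1.** *Let $r\ge2$, let $c_1$ be a divisor on $X$, and let $L$ be ample. There is an integer $\alpha=\alpha(X,r,c_1,L)$ with the following property: every integer $c_2\ge\alpha$ is the second Chern class of an $L$-stable rank-$r$ bundle $V$ with $\det V=\mathcal O_X(c_1)$ and $h^2(X,\mathrm{ad}(V))=0$.*

The proof occupies section 2 and gives an explicit $\alpha$. Up to a twist, $V$ is the kernel of a map

$$(u_1,\dots,u_r):\mathcal O_X^{\oplus r}\to\mathcal O_C(dp),$$

where $p$ is a point on a smooth curve $C\subset X$. Such elementary transformations go back to Maruyama. The closest earlier argument is that of Huybrechts and Lehn [6, §5.2]. They bound the possible destabilizing sheaves by Grothendieck's lemma and choose a general map avoiding all of them, which yields stable bundles with unbounded $c_2$.

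We instead write the map down: the $u_i$ are rational functions on $C$, regular away from $p$, whose pole orders at $p$ are far apart. They satisfy no linear relation with coefficients of small degree, because the terms of such a relation would have different orders at $p$. This one observation gives both the stability of $V$ and the vanishing of $h^2(X,\mathrm{ad}(V))$. Raising the last pole order by one raises $c_2$ by one. No Cayley–Bacharach criterion, parameter space, boundedness theorem or deformation is needed. The last step of the stability proof, in which a divisor of small degree is forced to contain a given curve, is in the spirit of [8, Lemma 2.6]; see also [10, §2] in rank two.

Section 3 is independent of section 2 and treats the other principal result of Li and Qin [8, Theorem 1.3].

**Theorem 1.2.** *Let $X$ be a rational ruled surface with fiber $f$. For every ample $L$, every $r\geq 2$ and all integers $t$ and $c_2$, the space $\mathcal M_L(r;tf,c_2)$ is either empty or irreducible and unirational.*

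In [8], $L$ is subject to a numerical condition. The statement for all $L$ is due to Walter [11], and our first step, Lemma 3.1, is his. The simplification here concerns the rest of the argument. The classical presentation of a bundle by $r-1$ general sections replaces the Beilinson resolution, the filtered Ext groups and the stacks of sheaves on curves used in [11].

**Notations and conventions**

The surface $X$ is smooth, connected and projective over $\mathbf C$, with canonical divisor $K_X$. We write $F(D)=F\otimes\mathcal O_X(D)$, and count the zero divisor as effective.

The slope of a torsion-free sheaf $U$ is $\mu_L(U)=c_1(U)\cdot L/\mathrm{rank}(U)$. A bundle $V$ is *$L$-stable* if $\mu_L(U)<\mu_L(V)$ for every subsheaf $U$ with $0<\mathrm{rank}(U)<\mathrm{rank}(V)$.

The bundle of trace-free endomorphisms of $V$ is $\mathrm{ad}(V)$. It is self-dual by the trace pairing. Twisting $V$ by a line bundle affects neither its stability nor $\mathrm{ad}(V)$.

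## 2. Existence of unobstructed stable bundles

### 2.1. Functions with one pole

Stability is unchanged when $L$ is replaced by a positive multiple. We may therefore assume that

$$rL-c_1\text{ is very ample},\qquad rL+c_1\text{ is ample},\qquad (rL-c_1)\cdot L>K_X\cdot L. \tag{2.1}$$

By Bertini's theorem there is a smooth irreducible curve $C\in|rL-c_1|$. Let $g$ be its genus, fix a point $p\in C$, and put

$$N=\max(2g,\ 2r\,C\cdot L).$$

Let $d$ be any integer with $d\ge(r-1)N$, and set

$$(d_1,\dots,d_{r-1},d_r)=(0,\,N,\,\dots,\,(r-2)N,\,d).$$

Take $u_1=1$. For $i\ge2$, take a rational function $u_i$ on $C$ whose polar divisor is exactly $d_ip$. It exists because Riemann–Roch gives $h^0(C,\mathcal O_C(mp))>h^0(C,\mathcal O_C((m-1)p))$ for $m\ge 2g$.

**Lemma 2.2.** *Let $a_1,\dots,a_r$ be sections of a line bundle of degree less than $N$ on $C$. If $\sum a_iu_i=0$, then every $a_i$ is zero.*

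*Proof.* If $a_i\neq0$, then $0\le\mathrm{ord}_p(a_i)<N$, so $\mathrm{ord}_p(a_iu_i)$ lies in the interval $[-d_i,\,-d_i+N)$. These intervals are pairwise disjoint. Hence the nonzero terms of the sum have distinct orders at $p$ and cannot cancel. ∎

### 2.2. Construction of the bundle $E$

The $u_i$ are sections of $\mathcal O_C(dp)$. This line bundle is generated by $u_1$ away from $p$ and by $u_r$ at $p$. So we can define $E$ by the exact sequence

$$0\to E\to\mathcal O_X^{\oplus r}\xrightarrow{\ u=(u_1,\dots,u_r)\ }\mathcal O_C(dp)\to0. \tag{2.3}$$

Near a point of $C$, a change of basis turns $u$ into $(1,0,\dots,0)$, and $E$ into $\mathcal O_X(-C)\oplus\mathcal O_X^{\oplus(r-1)}$. Thus $E$ is a rank-$r$ bundle, it contains $\mathcal O_X(-C)^{\oplus r}$, and $\det E=\mathcal O_X(-C)$. Since $\mathcal O_C(dp)/\mathcal O_C$ has length $d$, the total Chern class of $E$ is $(1-C)(1+d[p])$. In particular $c_2(E)=d$.

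**Corollary 2.4.** *Let $D$ be a divisor on $X$ with $D\cdot C<N$. Then all $r$ coordinates of any section of $E(D)\subset\mathcal O_X(D)^{\oplus r}$ vanish on $C$.*

*Proof.* By (2.3), the coordinates $a_i$ satisfy $\sum (a_i|_C)\,u_i=0$. Apply Lemma 2.2. ∎

### 2.3. Stability and unobstructedness of $E$

**Lemma 2.5.** *The bundle $E$ is $L$-stable.*

*Proof.* Suppose that $U\subset E$ has rank $s$ with $0<s<r$, and that $\mu_L(U)\ge\mu_L(E)$. Passing to the double dual, we may assume that $U$ is locally free. Write $\det U=\mathcal O_X(-D)$. The slope inequality gives

$$D\cdot L\le\frac sr\,C\cdot L<C\cdot L. \tag{2.6}$$

The projection $\psi:U\to\mathcal O_X^{\oplus s}$ onto a suitable set of $s$ coordinates is generically an isomorphism. Its determinant is a nonzero section of $\mathcal O_X(D)$, so we may take $D$ effective. As $2rL-C\sim rL+c_1$ is ample,

$$D\cdot C\le 2r\,D\cdot L<2r\,C\cdot L\le N.$$

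The adjugate of $\psi$ is a nonzero map $\mathcal O_X^{\oplus s}\to U(D)$, so $E(D)$ has a nonzero section. By Corollary 2.4, some nonzero section of $\mathcal O_X(D)$ vanishes on $C$. Then $D\cdot L\ge C\cdot L$, contradicting (2.6). ∎

**Lemma 2.7.** $h^2(X,\mathrm{ad}(E))=0$.

*Proof.* By Serre duality, we must show that a trace-free map $\phi:E\to E(K_X)$ is zero.

The standard basis vectors $e_j$ of $\mathcal O_X^{\oplus r}$ are sections of $E(C)$. Let $A$ be the matrix with columns $\phi(e_j)\in H^0(X,E(K_X+C))$. Since $(K_X+C)\cdot C=2g-2<N$, Corollary 2.4 shows that the entries of $A$ lie in $H^0(X,\mathcal O_X(K_X))$. Thus $\phi$ extends to a map

$$A:\mathcal O_X^{\oplus r}\to\mathcal O_X(K_X)^{\oplus r}.$$

By (2.3), $A$ induces a map $\mathcal O_C(dp)\to\mathcal O_C(dp)\otimes\mathcal O_X(K_X)$, which is multiplication by a section $\lambda$ of $\mathcal O_X(K_X)|_C$. In other words,

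$$u\cdot(A|_C-\lambda\,\mathrm{Id})=0.$$

Since $K_X\cdot C=2g-2-C^2<N$, Lemma 2.2 applies to each column and gives $A|_C=\lambda\,\mathrm{Id}$. Taking traces, we get $\lambda=0$. So the entries of $A$ lie in $H^0(X,\mathcal O_X(K_X-C))$, which is zero because $(K_X-C)\cdot L<0$ by (2.1). ∎

We can now prove Theorem 1.1 in the following explicit form.

**Theorem 2.8.** *With $L$ scaled so that (2.1) holds, Theorem 1.1 is true for*

$$\alpha=(r-1)(N+c_1\cdot L)-\binom r2L^2.$$

*Proof.* By the adjunction formula, $N$ depends only on $X$, $r$, $c_1$ and $L$, and hence so does $\alpha$. Put $V=E(L)$. Then $\det V=\mathcal O_X(rL-C)=\mathcal O_X(c_1)$, and

$$c_2(V)=d-(r-1)\,C\cdot L+\binom r2L^2=\alpha+d-(r-1)N.$$

As $d$ runs over the integers $\ge(r-1)N$, this takes every integer value $\ge\alpha$. By Lemmas 2.5 and 2.7, $V$ is $L$-stable and $h^2(X,\mathrm{ad}(V))=0$. ∎

*Remark 2.9.* The construction and the proof of stability work over any algebraically closed field. Lemma 2.7 needs only that the characteristic does not divide $r$.

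## 3. Irreducibility and unirationality on a rational ruled surface

In this section $\pi:X\to\mathbf P^1$ is a $\mathbf P^1$-bundle, $\sigma$ is a section with $\sigma^2=-e\le0$, and $\mathcal M=\mathcal M_L(r;tf,c_2)$ is nonempty. Besides the existence of $\mathcal M$ as a quasi-projective scheme and the openness of stability, we use three general facts.

(a) A stable bundle $V$ with $H^2(X,\mathcal End(V))=0$ belongs to a family $(V_s)_{s\in T}$ of stable bundles over a smooth irreducible variety $T$ whose Kodaira–Spencer maps $T_sT\to H^1(X,\mathcal End(V_s))$ are all surjective. One can take for $T$ an open subset of a Quot scheme [6, §§2.2, 4.3, 4.5].

(b) The Hilbert scheme $Hilb^\ell(X)$ is smooth and irreducible [2]. It is therefore rationally dominated by $X^\ell$, and so is unirational in our case.

(c) Let $(F_s)$ and $(G_s)$ be flat families of coherent sheaves on $X$ over a variety, with $\mathrm{Hom}(F_s,G_s)=\mathrm{Ext}^2(F_s,G_s)=0$ for all $s$. Then the spaces $\mathrm{Ext}^1(F_s,G_s)$ form a vector bundle whose total space carries a universal extension [1, 7].

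### 3.1. Restriction to the fibers

For a bundle $G=\bigoplus_{i=1}^r\mathcal O(a_i)$ of degree zero on $\mathbf P^1$, put

$$\delta(G)=h^1(\mathbf P^1,\mathcal End(G))=\sum_{i,j}\max(0,\,a_i-a_j-1).$$

Then $\delta(G)=0$ only for the trivial bundle, and $\delta(G)=1$ only for $\mathcal O(1)\oplus\mathcal O^{\oplus(r-2)}\oplus\mathcal O(-1)$. Let $\mathcal M^\circ\subset\mathcal M$ consist of those $V$ with $\delta(V|_f)\le1$ for every fiber $f$ and $\delta(V|_f)=0$ for a general one. This set is open by semicontinuity.

**Lemma 3.1** (Walter). *The set $\mathcal M^\circ$ is dense in $\mathcal M$.*

*Proof.* The divisor $-K_X-f\sim2\sigma+(e+1)f$ has positive $L$-degree. Stability and Serre duality therefore give

$$H^2(X,\mathcal End(V)(-f))=H^2(X,\mathcal End(V))=0$$

for every $V\in\mathcal M$. Place a given $V$ in a family as in (a). By the first vanishing, the Kodaira–Spencer map $T_sT\to H^1(f,\mathcal End(V_s|_f))$ of the restricted family is surjective for every $s$ and every fiber $f$.

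Fix $f$ and $G$, and consider the reduced locally closed subset of $T$ where $V_s|_f\cong G$. Over it the restricted family is locally constant, by Grauert's theorem [4, III.12.9] applied to $\mathrm{Hom}(G,V_s|_f)$. Its tangent spaces thus lie in the kernel of the Kodaira–Spencer map, so its codimension is at least $\delta(G)$.

Letting $f$ vary, we divide $T\times\mathbf P^1$ into finitely many strata, the one of type $G$ having codimension at least $\delta(G)$. For general $s$, the line $\{s\}\times\mathbf P^1$ misses the strata with $\delta\ge2$ and meets the stratum with $\delta=1$ in a finite set. So $V_s\in\mathcal M^\circ$ for general $s$, and $V$ lies in the closure of $\mathcal M^\circ$. ∎

### 3.2. A family of extensions dominating $\mathcal M$

**Lemma 3.2.** *For $n\gg0$, every $V\in\mathcal M^\circ$ is an extension*

$$0\to\mathcal O_X(-nf)^{\oplus(r-1)}\to V\to I_Z(mf)\to0, \tag{3.3}$$

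*where $m=t+(r-1)n$ and $Z\in Hilb^{c_2}(X)$.*

*Proof.* For $V\in\mathcal M^\circ$ we have $h^1(V|_f)=0$ and $h^0(V|_f)=r$ on every fiber. Hence $H^1(X,V((n-1)f))=H^1(\mathbf P^1,(\pi_*V)(n-1))$. The loci where this group vanishes form an increasing open cover of $\mathcal M^\circ$, so for $n\gg 0$ it vanishes for all $V\in\mathcal M^\circ$. The restriction $H^0(X,V(nf))\to H^0(V|_f)$ is then surjective for every fiber.

Choose $r-1$ general sections of $V(nf)$. Linear dependence of $r-1$ vectors in an $r$-dimensional space is a condition of codimension two, and the fibers depend on one parameter. So the sections are independent in $H^0(V|_f)$ for every $f$. If $V|_f$ is trivial, they are then independent at every point of $f$. On each of the finitely many other fibers, $H^0(V|_f)$ generates a subbundle of rank $r-1$, so our general sections are independent at a general point of that fiber.

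Thus $\mathcal O_X(-nf)^{\oplus(r-1)}\to V$ is injective, and its cokernel is invertible outside a finite set. The cokernel has projective dimension at most one, so it has no nonzero subsheaf of finite support. It is therefore torsion-free of rank one. Comparing Chern classes and using $f^2=0$ gives (3.3). ∎

The next statement is Theorem 1.2.

**Theorem 3.4.** *The space $\mathcal M$ is irreducible and unirational.*

*Proof.* Take $n$ as in Lemma 3.2 with $m+n=t+rn>0$. For every $Z\in Hilb^{c_2}(X)$,

$$\mathrm{Hom}(I_Z(mf),\mathcal O_X(-nf))=H^0(X,\mathcal O_X(-(m+n)f))=0.$$

Since $K_X\cdot f=-2$, we also have

$$\mathrm{Ext}^2(I_Z(mf),\mathcal O_X(-nf))^*=H^0(X,I_Z(K_X+(m+n)f))=0.$$

By (c), all extensions of the form (3.3) are parametrized by a vector bundle over $Hilb^{c_2}(X)$. Its total space is irreducible and unirational by (b). The open subset where the middle term is a stable bundle maps to $\mathcal M$, and by Lemmas 3.1 and 3.2 the image is dense. ∎
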